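# The sharp constant for learning halfspaces under log-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of learning a halfspace through the origin of $\mathbb R^d$ from $n$ noiselessly labelled observations with a centered log-concave distribution. We prove that the minimax classification error is $(\kappa+o(1))d/n$, where $\kappa=0.4417\ldots$, whenever $d\to\infty$ and $n/d\to\infty$, uniformly over the distribution. The PAC sample complexity is likewise $(\kappa+o(1))d/\varepsilon$ at every fixed confidence level. The constant had been obtained for the Bayes error, with independent coordinates and $n$ proportional to $d$. For general log-concave distributions only the order $d/\varepsilon$ was known. A key difficulty is that the observations near the decision boundary need not be close in total variation to their Poisson limit. A polynomial-time voting rule attains the constant for every target under Gaussian covariates, and on average over targets under every centered log-concave law.

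## 1. Introduction

In the halfspace, or perceptron, model, a covariate vector $X\in\mathbb R^d$ with law $P$ receives the label
$$Y=\operatorname{sign}\langle w,X\rangle, \tag{1}$$
where $w$ is an unknown unit vector. From $n$ independent copies of $(X,Y)$ one constructs a classifier, whose error is the probability of mislabelling a new covariate. Our goal is to find the smallest achievable error, including its leading constant.

The order of the error is well understood. Distribution-free upper bounds are given in [6, 15]. Long [21, 22] showed that $\Theta(d/\varepsilon)$ observations are necessary and sufficient for error $\varepsilon$ under the uniform distribution on the ball. Balcan and Long [3] proved the same for every centered log-concave distribution. These distribution-specific upper and lower bounds differ by unspecified constant factors.

Exact learning curves were first computed by the replica method [12]. For spherical covariates and a uniformly random target, Opper and Haussler [27] predicted a Bayes error of about $0.44\,d/n$ when $n/d$ is large. Rigorous bounds aimed at closing the gap between such predictions and learning theory were developed in [13, 14]. Barbier, Krzakala, Macris, Miolane and Zdeborová [4] proved the replica formula for covariates with independent coordinates and a product prior, when $n/d$ tends to a finite limit. This gives the constant in the iterated limit in which first $d\to\infty$ and then $n/d\to\infty$. Universality results for particular classifiers, such as [26], also concern the proportional regime.

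We show that the minimax error is $(\kappa+o(1))d/n$, with
$$\kappa=\frac{\sqrt{2/\pi}}{J}=0.4417\ldots,\qquad J=\int_{\mathbb R}H(\Phi(t))\,dt=1.8063\ldots. \tag{2}$$
Here $\Phi$ is the standard normal distribution function and $H(x)=-x\log x-(1-x)\log(1-x)$.

This goes beyond [3] and [4] in three respects. First, the same constant applies to every centered log-concave distribution, however its coordinates depend on one another. Second, $n/d$ may grow at any speed. Third, the upper bound holds for every target, and the lower bound is a strong converse: below the threshold, the worst-case probability of success tends to zero.

The proof rescales the neighbourhood of the decision boundary by $n$ and describes the observations there by a Poisson process. In fixed dimension this device is standard in threshold estimation; see [16, 19]. The parameters consistent with the data then form a cell of a Poisson hyperplane tessellation. Isotropic cells in high dimensions were studied in [2, 28], where their radii are bounded above and below. We compute the optimal loss for every log-concave law of the normals, and transfer it to (1) by a coupling and a short list of candidate labellings.

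Section 2 gives the assumptions and the published results we use. Section 3 defines the limit experiment, and section 4 determines its optimal loss. Section 5 compares it with the sampling experiment. The main theorem is in section 6, and computation is discussed in section 7. All proofs are collected in section 8.

## 2. The data set-up and model assumptions

The data are $n$ independent pairs $(X_i,Y_i)$ satisfying (1). A *classifier* is a measurable function $\phi:\mathbb R^d\to[-1,1]$, where values in $(-1,1)$ represent randomized predictions. Its error is
$$\operatorname{err}(\phi,w)=\tfrac12\int|\phi(x)-\operatorname{sign}\langle w,x\rangle|\,P(dx).$$
A *learner* is a measurable, possibly randomized, map from the data to classifiers. It may depend on $P$. We assume:

- **A1:** $P$ has mean zero and a log-concave density on $\mathbb R^d$.
- **A2:** $d\to\infty$ and $n/d\to\infty$. The law $P$ may change arbitrarily along the sequence.

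Condition A1 covers centered Gaussian laws, products of centered exponential laws, and the uniform law on any convex body with centroid at the origin. A linear change of variables maps halfspaces to halfspaces, so in sections 5 and 6 we may take $P$ isotropic, that is, with identity covariance.

Throughout, $p=d-1$, and $c,C$ are positive universal constants that may change from line to line. We use the following facts.

- **F1** (Klartag [18]): With $\psi=C\log p\ge1$, every log-concave random vector $U\in\mathbb R^p$ satisfies $\operatorname{Var}q(U)\le\psi\|\operatorname{Cov}U\|_{op}\,E|\nabla q(U)|^2$ for locally Lipschitz $q$. A dimension-free bound is now available [5], but we do not need it.
- **F2** (Borell [7]): If $U$ is log-concave and $\|\cdot\|$ is a seminorm, then $(E\|U\|^2)^{1/2}\le CE\|U\|$.
- **F3** ([23]; see [3, Lemma 2]): Marginals of isotropic log-concave laws are isotropic and log-concave. In dimension one or two, the density is at most $Ce^{-c|z|}$ everywhere and at least $c$ for $|z|\le1/9$.
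- **F4** ([3, Lemma 3 and Theorem 6], together with F3): For isotropic $P$, the error of a halfspace lies between $c$ and $C$ times its angle with the target. For $d\ge4$ and $x>0$, a halfspace chosen to be consistent with $m$ observations has error at most $C(d+x)/m$ with probability at least $1-e^{-x}$.

## 3. The limit experiment

Let $\mu$ be a probability measure on $\mathbb R^p$ with a log-concave density, not necessarily centered. On $\mathbb R^p\times\mathbb R$ define
$$\nu_0(du,dt)=\mu(du)\,dt,\qquad y_h(u,t)=\operatorname{sign}(\langle u,h\rangle-t),\quad h\in\mathbb R^p .$$
In the experiment $\mathcal E_0(\lambda)$ we observe a Poisson process with intensity $\lambda\nu_0$, each point carrying its label $y_h$. The loss of a classifier $\phi:\mathbb R^p\times\mathbb R\to[-1,1]$ is $\ell_0(\phi,h)=\frac12\int|\phi-y_h|\,d\nu_0$. In particular,
$$\ell_0(y_z,h)=\|z-h\|_\mu,\qquad\text{where }\ \|v\|_\mu\equiv\int|\langle u,v\rangle|\,\mu(du).$$

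Each point $(u,t)$ defines a hyperplane $\{z:\langle u,z\rangle=t\}$. The *version space*, which is the closure of the set of parameters consistent with the labels, is the cell containing $h$. The maps
$$(u,t)\mapsto(u,\,t-\langle u,z\rangle) \tag{3}$$
preserve $\nu_0$ and replace $h$ by $h-z$. Hence, when $\lambda=1$, the version space minus $h$ has the law of the cell $Z$ containing the origin. For general $\lambda$ it has the law of $Z/\lambda$.

The first lemma is standard (compare [29, chapter 10]). It says that the true parameter behaves like a uniform point of its cell. We write $|K|$ for the volume of $K$.

**Lemma 1.** *$Z$ is almost surely a polytope, and its diameter has finite moments of all orders. If $\Psi(K,z)$ is nonnegative or integrable, and invariant under joint translations of $K$ and $z$, then*
$$E\Psi(Z,0)=E\,\frac1{|Z|}\int_Z\Psi(Z,z)\,dz. \tag{4}$$

## 4. The optimal loss in the limit experiment

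The loss is unchanged by a linear change of $u$ and the dual change of $h$. In this section we therefore assume $\int uu'\,d\mu=I$, so that $\|v\|_\mu\le|v|$.

For a convex body $K$, let $\theta$ be uniform on $K$, with mean $\bar\theta$ and covariance $\Sigma$. Put
$$s=s(K)=(\operatorname{tr}\Sigma)^{1/2},\qquad L=L(K)=\|\Sigma\|_{op}^{1/2}.$$
Let $F_u$, $f_u$ and $\sigma_u$ be the distribution function, density and standard deviation of $\xi=\langle u,\theta\rangle$. Define
$$A(K)=\iint H(F_u(t))\,dt\,\mu(du),\qquad B(K)=\iint\min\{F_u(t),1-F_u(t)\}\,dt\,\mu(du).$$
These are the integrated entropy and the integrated Bayes error of the label of a new point. When $L$ is small compared with $s$, both are determined by $s$:

**Lemma 2.** *For every convex body $K$ we have $cs\le A(K)\le Cs$ and*
$$|A(K)-Js|+\big|B(K)-\sqrt{2/\pi}\,s\big|\le Cs^{7/8}(\psi L)^{1/8},\qquad \big|E\|\theta-\bar\theta\|_\mu-\sqrt{2/\pi}\,s\big|\le C\psi L .$$

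Let $K^-$ and $K^+$ be the parts of $K$ on which $\langle u,z\rangle\le t$ and $\langle u,z\rangle\ge t$, respectively. Define a measure $m_K$ on convex bodies by
$$\int\chi\,dm_K=\iint f_u(t)\Big\{\chi(K^-)E[t-\xi\mid\xi\le t]+\chi(K^+)E[\xi-t\mid\xi>t]\Big\}dt\,\mu(du).$$

**Lemma 3.** *The measure $m_K$ has total mass $A(K)$. For $\delta\le1/2$, it gives mass at most $C\delta^{1/4}s$ to bodies of volume less than $\delta|K|$. For every bounded, measurable, translation invariant $\chi$,*
$$p\,E\chi(Z)=E\int\chi\,dm_Z. \tag{5}$$
*In particular, $EA(Z)=p$, and hence $cp\le Es(Z)\le Cp$.*

The identity $EA(Z)=p$ is a form of Amari's law [1] that the entropic error is the number of parameters divided by the sample size. We need the weighted version (5) to obtain concentration. The next lemma shows that $Z$ has no dominant direction.

**Lemma 4.** *For $K=Z$ we have $E[\operatorname{tr}\Sigma^2/s^2]\le Cp$. Consequently $Es^2\le Cp^2$ and $EL\le Cp^{3/4}$.*

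**Lemma 5.** *As $p\to\infty$, along any sequence of laws $\mu$, $s(Z)/p\to1/J$ in probability.*

Combining these lemmas gives:

**Theorem 1.** *Fix $\lambda>0$ and let $p\to\infty$, along any sequence of log-concave laws $\mu$. In $\mathcal E_0(\lambda)$:*

*(i) If $\bar\theta$ is the centroid of the version space, then the law of $\lambda\|\bar\theta-h\|_\mu/p$ does not depend on $h$, and this variable converges to $\kappa$ in probability.*

*(ii) For every $\gamma>0$ and every sequence of learners $\hat\phi$,*
$$\inf_{h\in\mathbb R^p}\Pr\nolimits_h\{\lambda\,\ell_0(\hat\phi,h)\le(\kappa-\gamma)p\}\to0 .$$

## 5. Comparison with the sampling experiment

Let $P$ be isotropic with density $e^{-V}$, where $V$ is convex. Fix a unit vector $w_0$, identify $w_0^\perp$ with $\mathbb R^p$, and write $x=u-rw_0$. Let $g$ be the density of $r$. Let $\mu_r$ be the conditional law of $u$, with density $e^{-V(u,r)}/g(r)$.

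Put $\Lambda=ng(0)$ and $t=\Lambda r$. By F3, $cn\le\Lambda\le Cn$. A target proportional to $w_0+h/\Lambda$, with $h\in\mathbb R^p$, gives $x$ the label $y_h(u,t)$. In these coordinates the measure $nP$ becomes
$$\nu_1(du,dt)=a(t)\,\mu_{t/\Lambda}(du)\,dt,\qquad a(t)=g(t/\Lambda)/g(0).$$
Define $\mathcal E_1(\lambda)$ and $\ell_1$ as in section 3, with $\nu_1$ in place of $\nu_0$. Thus $\mathcal E_1(\lambda)$ is model (1) with a Poisson$(\lambda n)$ sample size, and $\ell_1=n\cdot\operatorname{err}$. From now on, $\nu_0$ is built from $\mu=\mu_0$.

Let $r_0=1/10$. Applying F3 to $r$ and to the pairs $(\langle u,v\rangle,r)$ gives three estimates.

- **(a)** $\log g$ is $C$-Lipschitz on $[-r_0,r_0]$, since it is concave and bounded on a larger interval.
- **(b)** For $|v|=1$ and $j=0,1$, the image of $\nu_j$ under $(u,t)\mapsto(\langle u,v\rangle,t)$ has density at most $Ce^{-c|z|}$ at $(z,t)$.
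- **(c)** $\|v\|_\mu\ge c|v|$, and $\int\langle u,v\rangle^2d\mu_r\le C|v|^2$ for $|r|\le r_0$.

Nearby sections $\mu_r$ can be far apart in total variation when $d$ is large. They can, however, be coupled so that every linear functional changes little.

**Lemma 6.** *For $|r|\le r_0$ there is a coupling $Q_r$ of $\mu_0$ and $\mu_r$, measurable in $r$, such that*
$$\int|\langle u_0-u_1,v\rangle|\,Q_r(du_0,du_1)\le C|r|^{1/4}|v|\qquad\text{for all }v\in\mathbb R^p .$$

We use this coupling to pair the points of the two experiments. Define
$$\pi(du_0,du_1,dt)=\mathbf 1\{|t|\le r_0\Lambda\}\min\{1,a(t)\}\,Q_{t/\Lambda}(du_0,du_1)\,dt .$$
Its $(u_j,t)$-marginal $\pi_j$ satisfies $\pi_j\le\nu_j$. Let $\rho_j=\nu_j-\pi_j$ be the intensity of the unpaired points.

**Lemma 7.** *Assume A1 and A2, and fix $R<\infty$. Uniformly in $P$, $w_0$ and $|h|\le Rp$,*
$$\int\Big(1+\frac{|t|}p\Big)\mathbf 1\{y_h(u_0,t)\ne y_h(u_1,t)\}\,d\pi+\sum_{j=0}^1\int\Big(1+\frac{|t|}p\Big)\mathbf 1\{y_h\ne y_0\}\,d\rho_j=o(p).$$

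Either experiment can therefore simulate the other with $o(p)$ wrong labels. The corrections can be enumerated, and a small validation sample selects among them.

**Proposition 1.** *Assume A1 and A2. Let $\{i,j\}=\{0,1\}$, and fix positive $\lambda,\beta,b,\gamma,R$. For every learner $\hat\phi$ in $\mathcal E_i(\lambda)$ there is a learner $\tilde\phi$ in $\mathcal E_j(\lambda+\beta)$ such that*
$$\Pr\nolimits_h\{\ell_j(\tilde\phi,h)\le(b+\gamma)p\}\ge\Pr\nolimits_h\{\ell_i(\hat\phi,h)\le bp\}-o(1),$$
*uniformly in $P$, $w_0$, $\hat\phi$ and $|h|\le Rp$. If $\hat\phi$ always belongs to $\{y_z:|z|\le Rp\}$, then $\tilde\phi$ can be chosen with the same property.*

## 6. The minimax error and the sample complexity

The following is our main result.

**Theorem 2.** *Assume A1 and A2, and fix $\gamma\in(0,\kappa)$.*

*(i) There are learners $\hat\phi$, whose outputs are halfspaces through the origin, such that*
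$$\sup_w\Pr\nolimits_w\Big\{\operatorname{err}(\hat\phi,w)>(\kappa+\gamma)\frac dn\Big\}\to0,\qquad\limsup\,\frac nd\sup_wE_w\operatorname{err}(\hat\phi,w)\le\kappa+\gamma .$$

*(ii) Every sequence of learners satisfies*
$$\inf_w\Pr\nolimits_w\Big\{\operatorname{err}(\hat\phi,w)\le(\kappa-\gamma)\frac dn\Big\}\to0 .$$

Let $\mathcal R_n(P)=\inf_{\hat\phi}\sup_wE_w\operatorname{err}(\hat\phi,w)$ be the minimax error. Let $N_P(\varepsilon,\delta)$ be the least $n$ for which some learner has error at most $\varepsilon$ with probability at least $1-\delta$ for every $w$.

**Corollary 1.** *Uniformly over all $P$ satisfying A1,*
$$\mathcal R_n(P)=(\kappa+o(1))\,\frac dn\qquad\text{as }d\to\infty,\ n/d\to\infty,$$
*and, for each fixed $\delta\in(0,1)$,*
$$N_P(\varepsilon,\delta)=(\kappa+o(1))\,\frac d\varepsilon\qquad\text{as }d\to\infty,\ \varepsilon\to0 .$$

## 7. Implementation

The learner constructed for theorem 2 uses $P$, and we do not claim that it runs in polynomial time. Its existence nevertheless bounds the error of a simple voting rule, of the kind considered in [27]. Draw $d$ independent uniform points from the convex body
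$$\{v\in\mathbb R^d:\ |v|\le1,\ Y_i\langle v,X_i\rangle\ge0\text{ for all }i\},$$
and predict by a majority vote of the corresponding halfspaces. This rule does not use $P$.

**Corollary 2.** *Assume A1 and A2. The expected error of the voting rule, averaged over a uniformly random $w$, is at most $(\kappa+o(1))d/n$. If $P$ is rotation invariant, its expected error is $(\kappa+o(1))d/n$ for every $w$. Both statements remain true for an implementation using a number of arithmetic operations polynomial in $n$.*

We do not know whether a polynomial-time learner attains $\kappa$ for every target under every law satisfying A1.

## 8. Proofs

*Proof of lemma 1.* Choose linearly independent points in the support of $\mu$, and $p$ small balls around them. Among the Poisson points with $u$ in the $k$th ball, let $(u_k^\pm,t_k^\pm)$ be those whose offsets $t_k^-<0<t_k^+$ are nearest to zero. The variables $|t_k^\pm|$ are exponential. Every $z\in Z$ satisfies $\langle u_k^+,z\rangle\le t_k^+$ and $\langle u_k^-,z\rangle\ge t_k^-$. If the balls are small enough, this gives $|z|\le C_\mu\max_k|t_k^\pm|$, with $C_\mu$ depending on $\mu$. The hyperplanes meeting a convex set of diameter $D$ have $\nu_0$-measure at most $D\int|u|\,d\mu$. Hence $Z$ is a polytope with the stated moments.

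Let $Z_z$ be the cell containing $z$. For each $z$, almost surely, $z\in Z$ if and only if $0\in Z_z$, and in that case $Z=Z_z$. Also $Z_z-z$ has the law of $Z$. Therefore
$$E\Psi(Z,0)=\int E\,\frac{\mathbf 1\{0\in Z_z\}\Psi(Z_z,0)}{|Z_z|}\,dz=\int E\,\frac{\mathbf 1\{-z\in Z\}\Psi(Z,-z)}{|Z|}\,dz,$$
which is (4). $\Box$

*Proof of lemma 2.* Chebyshev's inequality gives
$$\int\min\{F_u,1-F_u\}^{3/4}dt\le C\sigma_u. \tag{6}$$
The integral $\int\min\{F_u,1-F_u\}\,dt$ is the mean absolute deviation of $\xi$ about its median, so it is at least $c\sigma_u$ by F2. Since $\int\sigma_u^2\,d\mu=s^2$, F2 also gives $cs\le\int\sigma_u\,d\mu\le s$. Now $H(x)$ lies between $\min\{x,1-x\}$ and $C\min\{x,1-x\}^{3/4}$. Hence $cs\le A(K)\le Cs$.

The remaining claims follow from a central limit theorem for an inner product of independent log-concave vectors. A theorem of this type is proved in [17]. We derive the form we need using the Stein kernel of [9].

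Put $\Theta=(\theta-\bar\theta)/s$, $l=L/s$ and $\epsilon=\psi l$. The covariance $\Gamma$ of $\Theta$ has orthonormal eigenvectors $e_k$ and eigenvalues $\omega_k\le l^2$, with $\sum_k\omega_k=1$. Let $U\sim\mu$ be independent of $\Theta$, with mean $\bar u$, and put $W=\langle U,\Theta\rangle$. Note that $|\bar u|\le1$, $\operatorname{Cov}U=I-\bar u\bar u'$ and $EW^2=1$.

By F1, for Lipschitz $q\in C^1$,
$$|E\langle v,U-\bar u\rangle q(U)|\le\sqrt\psi\,|v|\,\big(E|\nabla q(U)|^2\big)^{1/2}.$$
The Riesz representation theorem thus gives a matrix field $\tau$ such that, for all $v$ and $q$,
$$E\langle v,U-\bar u\rangle q(U)=E\langle\tau(U)v,\nabla q(U)\rangle,\qquad E|\tau(U)v|^2\le\psi|v|^2 .$$
Taking $q$ linear shows that $E\tau(U)=I-\bar u\bar u'$.

Let $k_0:\mathbb R\to\mathbb R$ be 1-Lipschitz, and let $N$ be standard normal. The equation $f'(x)-xf(x)=k_0(x)-Ek_0(N)$ has a solution with $|f|\le2$, $|f'|\le1$ and $f'$ 2-Lipschitz [8, Lemma 2.4]. Conditioning on $\Theta$, we obtain
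$$EWf(W)=E\langle\bar u,\Theta\rangle f(W)+E\langle\tau(U)\Theta,\Theta\rangle f'(W).$$
The first term is at most $2l$ in absolute value. We simplify the second in three steps.

1. Let $T(U)=\operatorname{tr}(\tau(U)\Gamma)$. Apply F1 to the isotropic vector $\Gamma^{-1/2}\Theta$. Given $U$, the variable $\langle\tau\Theta,\Theta\rangle$ has mean $T$ and variance at most $4\psi\|\Gamma^{1/2}\tau\Gamma^{1/2}\|_{HS}^2$. The expectation of this bound is at most $4\psi l^2\sum_k\omega_kE|\tau e_k|^2\le4\epsilon^2$. Replacing $\langle\tau\Theta,\Theta\rangle$ by $T$ therefore costs at most $2\epsilon$.
2. The function $u\mapsto Ef'(\langle u,\Theta\rangle)$ is $2l$-Lipschitz, so its variance under $\mu$ is at most $4\psi l^2$. Also $(ET^2)^{1/2}\le\sum_k\omega_k(E|\tau e_k|^2)^{1/2}\le\sqrt\psi$. Replacing $T$ by $ET$ costs at most $2\epsilon$.
3. Finally, $ET=1-\bar u'\Gamma\bar u$ is within $l^2$ of one.

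Thus $|Ek_0(W)-Ek_0(N)|\le7\epsilon$. The choice $k_0(x)=|x|$ proves the last claim of the lemma.

The function $u\mapsto Ek_0(\langle u,\Theta\rangle)$ is $l$-Lipschitz, so F1 gives
$$\int|Ek_0(\langle u,\Theta\rangle)-Ek_0(N)|\,\mu(du)\le8\epsilon .$$
Let $\tilde F_u$ be the distribution function of $\langle u,\Theta\rangle$. Bound the indicator of a half-line above and below by ramps of width $\sqrt\epsilon$, and use Chebyshev's inequality in the tails. This yields
$$\int|\tilde F_u(t)-\Phi(t)|\,\mu(du)\le C\min\{\sqrt\epsilon,\,t^{-2}\}.$$
Both $H$ and $x\mapsto\min\{x,1-x\}$ are Hölder of order $3/4$. By Jensen's inequality, $|A/s-J|$ and $|B/s-\sqrt{2/\pi}|$ are therefore at most
$$C\int\min\{\sqrt\epsilon,t^{-2}\}^{3/4}dt\le C\epsilon^{1/8}.\qquad\Box$$

*Proof of lemma 3.* Drop the subscript $u$. Since $E[t-\xi\mid\xi\le t]=F(t)^{-1}\int_{-\infty}^tF$, Fubini's theorem gives, for $0<\delta\le1$,
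$$\int_{\{F<\delta\}}f(t)\,E[t-\xi\mid\xi\le t]\,dt=\int_{\{F<\delta\}}F\log(\delta/F)\,dt .$$
The same holds for the upper part, with $1-F$ in place of $F$. Taking $\delta=1$ gives the total mass. For $\delta\le1/2$, the bound $\log x\le4x^{1/4}$ and (6) give the second claim.

To prove (5), decompose $Z$ into cones with apex $0$ over its facets. If $\mathsf P_{u,t}$ denotes the hyperplane of $(u,t)$, then
$$p=\sum_{(u,t)}\frac{|t|}{|u|}\,\frac{\operatorname{vol}_{p-1}(Z\cap\mathsf P_{u,t})}{|Z|},$$
where the sum is over the Poisson points. Multiply by $\chi(Z)$ and apply the Mecke equation [20, Theorem 4.1]. Adding the point $(u,t)$ replaces $Z$ by its part on the side of the origin. Moreover, $\operatorname{vol}_{p-1}(K\cap\mathsf P_{u,t})=|u|\,|K|\,f_u(t)$. Hence $pE\chi(Z)=E\Psi(Z,0)$, where
$$\Psi(K,z)=\iint f_u(t)\Big\{\chi(K^-)\frac{(t-\langle u,z\rangle)_+}{F_u(t)}+\chi(K^+)\frac{(\langle u,z\rangle-t)_+}{1-F_u(t)}\Big\}dt\,\mu(du).$$
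This function is invariant under joint translations, and its average over $z\in K$ is $\int\chi\,dm_K$. Now (4) gives (5). The last statement follows from $\chi=1$ and lemma 2. $\Box$

*Proof of lemma 4.* We bound $\operatorname{tr}\Sigma^2$ by the variance that further observations remove, as in pinning and stochastic localization arguments [25, 11].

Add Poisson points so that the intensity increases from $\nu_0$ to $2\nu_0$. Let $Z^{(\lambda)}$ be the cell of the origin at intensity $\lambda\nu_0$, and define
$$G(K)=\iint\big\{s(K)-F_u(t)s(K^-)-(1-F_u(t))s(K^+)\big\}\,dt\,\mu(du).$$
Compensating the jumps of $s(Z^{(\lambda)})$, and applying (4) at each intensity, gives
$$Es(Z^{(1)})-Es(Z^{(2)})=\int_1^2EG(Z^{(\lambda)})\,d\lambda .$$
This is justified because the jump sizes and the jump rate are bounded by multiples of $\operatorname{diam}Z^{(1)}$, which is square integrable. Now $Z^{(\lambda)}$ has the law of $Z/\lambda$, while $s$ and $G$ are homogeneous of degrees one and two. Therefore
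$$EG(Z)=Es(Z)\le Cp. \tag{7}$$

Let $\zeta(t)=\operatorname{Cov}(\theta,\mathbf 1\{\xi>t\})\in\mathbb R^p$. The law of total variance gives
$$s^2-F_us(K^-)^2-(1-F_u)s(K^+)^2=\frac{|\zeta(t)|^2}{F_u(1-F_u)} .$$
Also $\int\zeta(t)\,dt=\operatorname{Cov}(\theta,\xi)=\Sigma u$. With $\xi'$ an independent copy of $\xi$, we have $\int F_u(1-F_u)\,dt=\frac12E|\xi-\xi'|\le\sigma_u$.

Use $s-\tilde s\ge(s^2-\tilde s^2)/(2s)$, then the Cauchy–Schwarz inequality in $t$ and in $u$, and finally F2. We obtain
$$G(K)\ge\frac1{2s}\int\frac{|\Sigma u|^2}{\sigma_u}\,d\mu\ge\frac{\big(\int|\Sigma u|\,d\mu\big)^2}{2s\int\sigma_u\,d\mu}\ge c\,\frac{\operatorname{tr}\Sigma^2}{s^2}.$$
Together with (7), this proves the first claim. The second follows from $\operatorname{tr}\Sigma^2\ge s^4/p$. For the third, $L^4\le\operatorname{tr}\Sigma^2$ and Hölder's inequality give
$$EL\le(E[L^4/s^2])^{1/4}(Es)^{1/2}\le Cp^{3/4}.\qquad\Box$$

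*Proof of lemma 5.* Lemmas 2–4 and Hölder's inequality give
$$E|A(Z)-Js(Z)|+E\big|B(Z)-\sqrt{2/\pi}\,s(Z)\big|\le Cp^{7/8}(\psi p^{3/4})^{1/8}=o(p). \tag{8}$$

Next we show that a single cut usually changes $s$ very little. Let $K'\subset K$ satisfy $|K'|\ge\delta|K|$. By F1, $\operatorname{Var}|\theta-\bar\theta|^2\le4\psi L^2s^2$. The Cauchy–Schwarz inequality then gives
$$\big|E[\,|\theta-\bar\theta|^2\mid\theta\in K']-s^2\big|\le2Ls\sqrt{\psi/\delta},\qquad\big|E[\theta-\bar\theta\mid\theta\in K']\big|^2\le L^2/\delta .$$
It follows that $|s(K')-s(K)|\le3\sqrt\psi L/\delta$.

Take $\chi(K)=\min\{Js(K)/p-1,\,1\}$, so that $|\chi|\le1$. By lemma 3, for $\delta\le1/2$,
$$\begin{aligned}\big|E\chi(Z)(p-A(Z))\big|&\le E\int|\chi(K')-\chi(Z)|\,m_Z(dK')\\&\le CE\Big[s\min\Big\{1,\frac{\sqrt\psi L}{\delta p}\Big\}\Big]+C\delta^{1/4}p .\end{aligned}$$
The first term is at most $C(Es^2)^{1/2}\{\sqrt\psi\,EL/(\delta p)\}^{1/2}$. By lemma 4, this is $o(p)$ for fixed $\delta$. Letting $\delta\downarrow0$ shows that the left side is $o(p)$.

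Put $x=Js(Z)/p-1\ge-1$. By (8), we now have $E[x\min\{x,1\}]\to0$. Since $x\min\{x,1\}=\min\{x^2,|x|\}$, it follows that $x\to0$ in probability. $\Box$

*Proof of theorem 1.* Rescaling $t$ and $h$ reduces the problem to $\lambda=1$, and we normalize $\mu$ as in section 4.

By (3) and (4), $\|\bar\theta-h\|_\mu$ has the law of $\|\theta-\bar\theta\|_\mu$, where $\theta$ is uniform on $Z$. Given $Z$, this variable has mean $\sqrt{2/\pi}\,s+O(\psi L)$ by lemma 2, and variance at most $\psi L^2$ by F1. Lemmas 4 and 5 now give (i).

For (ii), fix a classifier $\phi$ and a convex body $K$. The function $z\mapsto\ell_0(\phi,z)$ is either identically infinite or 1-Lipschitz. For $\theta$ uniform on $K$,
$$\tfrac12E|\phi(u,t)-y_\theta(u,t)|\ge\min\{F_u(t),1-F_u(t)\},$$
and so $E\ell_0(\phi,\theta)\ge B(K)$. By F1 and Chebyshev's inequality,
$$\Pr\{\ell_0(\phi,\theta)\le(\kappa-\gamma)p\}\le\Delta(K)\equiv\min\Big\{1,\frac{\psi L^2}{(B(K)-(\kappa-\gamma)p)_+^2}\Big\}.$$

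Give $h$ the uniform prior on a ball of radius $M$. The unlabelled points are independent of $h$, and the labels reveal exactly the cell containing $h$. Whenever this cell lies inside the ball, the posterior is uniform on it. For fixed $p$, that event has probability tending to one as $M\to\infty$. Since $\Delta$ is translation invariant, the infimum in (ii) is at most $E\Delta(Z)$.

By (8) and lemma 5, $B(Z)/p\to\kappa$ in probability. By lemma 4, $\sqrt\psi L/p\to0$ in probability. Hence $E\Delta(Z)\to0$. $\Box$

*Proof of lemma 6.* We use the transport proof of the Prékopa–Leindler inequality. By symmetry, let $r=\alpha r_0$ with $0\le\alpha\le1$. Let $S$ be the optimal quadratic transport map from $\mu_0$ to $\mu_{r_0}$. Take $U\sim\mu_0$, and put $U'=(1-\alpha)U+\alpha S(U)$.

Write $\operatorname{Ent}$ for differential entropy. McCann's theorem [24] states that
$$\operatorname{Ent}U'\ge(1-\alpha)\operatorname{Ent}U+\alpha\operatorname{Ent}S(U).$$
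Convexity gives $V(U',r)\le(1-\alpha)V(U,0)+\alpha V(S(U),r_0)$. Moreover, $EV(U,0)-\operatorname{Ent}U=-\log g(0)$, and the corresponding identity holds at $r_0$. The Kullback–Leibler divergence of the law of $U'$ from $\mu_r$ is therefore
$$EV(U',r)+\log g(r)-\operatorname{Ent}U'\le\log g(r)-(1-\alpha)\log g(0)-\alpha\log g(r_0)\le C\alpha,$$
where the last step uses (a).

By Pinsker's inequality, the maximal coupling provides $U''\sim\mu_r$ with $\Pr\{U''\ne U'\}\le C\sqrt\alpha$. This coupling is explicit in the two densities, so it is measurable in $r$. By (c) and the Cauchy–Schwarz inequality,
$$E|\langle U-U',v\rangle|\le C\alpha|v|,\qquad E|\langle U'-U'',v\rangle|\le C\alpha^{1/4}|v| .$$
Let $Q_r$ be the law of $(U,U'')$. $\Box$

*Proof of lemma 7.* If $y_h(u,t)\ne y_0(u,t)$, then $|\langle u,h\rangle|\ge|t|$. By (b), the restriction of $\nu_j$ to this event has $t$-density at most $Ce^{-c|t|/(Rp)}$. If two paired points have different labels, then one of those labels differs from $y_0$. The region $|t|>Mp$ therefore contributes at most
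$$C\int_{|t|>Mp}(1+|t|/p)\,e^{-c|t|/(Rp)}dt$$
to the sum. This is an arbitrarily small multiple of $p$ when $M$ is large.

Now fix $M$. On $|t|\le Mp$ the weight is at most $1+M$, and eventually $Mp\le r_0\Lambda$. By (a), each $\rho_j$ has mass at most $CM^2p^2/\Lambda=o(p)$ in this region.

For any $\epsilon>0$, paired points with different labels satisfy either $|\langle u_0,h\rangle-t|\le\epsilon p$ or $|\langle u_0-u_1,h\rangle|>\epsilon p$. By lemma 6 and Markov's inequality, their $\pi$-mass in the region is at most
$$2\epsilon p+CMp\,(Mp/\Lambda)^{1/4}R/\epsilon .$$
Divide by $p$ and take limits, first along A2, then as $\epsilon\downarrow0$, and finally as $M\to\infty$. $\Box$

*Proof of proposition 1.* Split the data by independent thinning into copies of $\mathcal E_j(\lambda)$ and $\mathcal E_j(\beta)$. The second is kept for validation.

*Simulation.* Retain each point of the first sample with probability $d\pi_j/d\nu_j$. Replace each retained point by a partner drawn from the conditional law under $\pi$, and give the partner the observed label. Add an independent Poisson process with intensity $\lambda\rho_i$, labelled by $y_0$. The resulting points form a Poisson process with intensity $\lambda\nu_i$.

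Let $D$ be the set of these points whose assigned label differs from $y_h$. For a set $D'$ of simulated points, write $\mathrm{wt}(D')=\sum_{D'}(1+|t|/p)$. By lemma 7 there is a positive sequence $\eta\to0$, independent of $h$, $P$ and $w_0$, such that $E\,\mathrm{wt}(D)\le\eta p$.

*Enumeration.* List all sets $D'$ with $\mathrm{wt}(D')\le\eta^{3/4}p$. The list contains $D$ with probability at least $1-\eta^{1/4}$. Its size is at most
$$\sum_{D'}e^{\eta^{-1/2}\{\eta^{3/4}p-\mathrm{wt}(D')\}}\le\exp\Big\{\eta^{1/4}p+\sum_{(u,t)}e^{-\eta^{-1/2}(1+|t|/p)}\Big\},$$
where the first sum is over all finite sets $D'$. The $t$-density of $\nu_i$ is bounded by $C$, so the last sum has mean at most $C\lambda\eta^{1/2}p$. With probability $1-o(1)$, the list thus has at most $e^{2\eta^{1/4}p}$ members.

For each listed $D'$, flip the labels in $D'$ and run $\hat\phi$, using the same random seed each time. Use $y_0$ if $\hat\phi$ is undefined for that labelling. When $D$ is listed, one of the outputs is the output of $\hat\phi$ on a correctly labelled copy of $\mathcal E_i(\lambda)$.

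*Conversion.* Convert each output $\phi$ into a classifier $\phi^*$ for $\nu_j$, as follows. At a given point, with probability $d\pi_j/d\nu_j$ draw a partner and evaluate $\phi$ there; otherwise use $y_0$. Let $\phi^*$ be the expected value of the result. By lemma 7,
$$\ell_j(\phi^*,h)\le\ell_i(\phi,h)+\pi\{y_h(u_0,t)\ne y_h(u_1,t)\}+\rho_j\{y_h\ne y_0\}\le\ell_i(\phi,h)+o(p).$$
If $\phi=y_z$ with $|z|\le Rp$, we may instead take $\phi^*=y_z$. The same bound then follows by applying lemma 7 to both $z$ and $h$.

*Selection.* Let $\tilde\phi$ be a converted candidate minimizing $\hat\ell=\sum|\phi^*-y_h|/2$, where the sum is over the validation sample. The summands lie in $[0,1]$, so
$$\log Ee^{x\hat\ell}\le(e^x-1)\beta\,\ell_j(\phi^*,h)\qquad\text{for all real }x .$$
Hence there is $c'>0$, depending only on $\beta,b,\gamma$, with the following two properties.

- A candidate with loss at most $(b+\gamma/4)p$ has $\hat\ell>\beta(b+\gamma/2)p$ with probability at most $e^{-c'p}$.
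- A candidate with loss above $(b+\gamma)p$ has $\hat\ell\le\beta(b+\gamma/2)p$ with probability at most $e^{-c'p}$.

A union bound over the $e^{o(p)}$ candidates completes the proof. $\Box$

*Proof of theorem 2.* Take $P$ isotropic and fix a small $\beta>0$.

(i) Choose a halfspace consistent with the first $\lceil\beta n\rceil$ observations. Round its normal to a finite net of the sphere with mesh $d/n$, and call the result $w_0$. The rounding ensures that the construction below is measurable in $w_0$.

By F4, the error of $w_0$ has second moment at most $C\{d/(\beta n)\}^2$. Also, with probability at least $1-e^{-d}$, the target has local coordinate $|h|\le Cp/\beta$. Condition on such a $w_0$. With probability tending to one, the remaining observations suffice to generate $\mathcal E_1(1-2\beta)$. If they do not, output $w_0$.

In $\mathcal E_0(1-3\beta)$, consider the learner that outputs $y_{\bar\theta}$ if $|\bar\theta|\le Rp$, and $y_0$ otherwise. Take $R=C/\beta$ with $C$ large. By theorem 1(i) and (c), its loss is at most $(\kappa+\beta)p/(1-3\beta)$ with probability tending to one. Proposition 1 then gives a halfspace learner in $\mathcal E_1(1-2\beta)$ such that
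$$n\cdot\operatorname{err}\le\Big(\frac{\kappa+\beta}{1-3\beta}+\beta\Big)p$$
with probability tending to one, uniformly in $w_0$ and $w$. For small $\beta$ this proves the first claim.

The output always makes an angle at most $Rp/\Lambda$ with $w_0$. By F4, $(n/d)\operatorname{err}$ is therefore bounded in $L_2$, uniformly in $w$. The claim about expectations follows.

(ii) Suppose that, along a subsequence, some learners have error at most $(\kappa-\gamma)d/n$ with probability at least $\delta>0$ for every $w$. Fix any $w_0$. A Poisson$((1+\beta)n)$ sample contains $n$ observations with probability tending to one. Thus there are learners in $\mathcal E_1(1+\beta)$ with loss at most $(\kappa-\gamma+\beta)p$ with probability at least $\delta-o(1)$, for every $h$.

By proposition 1, for each fixed $R$ there are learners in $\mathcal E_0(1+2\beta)$ with loss at most $(\kappa-\gamma+2\beta)p$ with probability at least $\delta-o(1)$, uniformly over $|h|\le Rp$.

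It remains to remove the restriction on $h$. Let $\bar\theta$ be the centroid computed from an independent copy of $\mathcal E_0(\beta)$. By theorem 1(i) and (c), for $R=C/\beta$ we have $|h-\bar\theta|\le Rp$ with probability tending to one, uniformly over $h\in\mathbb R^p$. Recentre the other observations by (3) with $z=\bar\theta$, apply the local learner, and undo the recentring.

This gives learners in $\mathcal E_0(1+3\beta)$ with loss at most $(\kappa-\gamma+2\beta)p$ with probability at least $\delta-o(1)$, for every $h\in\mathbb R^p$. Choose $\beta$ so that $(1+3\beta)(\kappa-\gamma+2\beta)<\kappa$. This contradicts theorem 1(ii). $\Box$

*Proof of corollary 1.* The statement about $\mathcal R_n(P)$ follows from the two parts of theorem 2, since $\gamma$ is arbitrary. For $N_P$, apply part (i) with $n=\lceil(\kappa+\gamma)d/\varepsilon\rceil$ and part (ii) with $n=\lfloor(\kappa-\gamma)d/\varepsilon\rfloor$. Smaller samples cannot do better, because a learner may discard observations. Uniformity holds because the sequence of laws in A2 is arbitrary. $\Box$

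*Proof of corollary 2.* Under the uniform prior on $w$, the directions of the $d$ sampled vectors are independent draws from the posterior. At a new point, let $q\le1/2$ be the posterior probability of the less likely label. The Bayes rule errs with probability $q$. By Chebyshev's inequality, the vote errs with probability at most
$$q+(1-2q)\Pr\{\mathrm{Bin}(d,q)\ge d/2\}\le q+\min\Big\{1-2q,\ \frac{4q}{d(1-2q)}\Big\}\le q\Big(1+\frac8{\sqrt d}\Big).$$
The last step is checked separately for $q<1/4$ and $q\ge1/4$. The Bayes risk is at most $\mathcal R_n(P)$, so corollary 1 gives the first claim. If $P$ is rotation invariant, the risk of the vote does not depend on $w$ and is therefore at least $\mathcal R_n(P)$. This gives the second claim.

In both settings, $|\langle w,X_i\rangle|\ge n^{-4}|X_i|$ for all $i$, except with probability $O(n^{-2})$. The convex body then contains a ball of radius $n^{-4}/2$ and lies in the unit ball. The ellipsoid method finds an interior ball of comparable radius. A random walk [10, 23] then samples the body to within $n^{-3}$ in total variation. Both steps take time polynomial in $n$, and they change the expected error by $O(n^{-2})=o(d/n)$. $\Box$
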